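\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title{On the existence of stable biharmonic maps in every homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical proper biharmonic maps from closed manifolds to spheres, like the one built from the Hopf map, are unstable. We prove that, if $M$ is closed of dimension at least three and $n\geq2$, every homotopy class of maps $M\to\s^n$ contains a smooth nonharmonic local minimum of the bienergy, for a nonempty open set of metrics on $M$. Its nullity comes from rotations only. The same holds for each higher energy of Eells and Sampson. We also find such minima arbitrarily close to the Hopf map, for metrics arbitrarily close to the round one, and on hyperbolic surfaces.
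\end{abstract}

\maketitle

\section{Introduction}

To select preferred maps $\phi:(M,g)\to(N,h)$ within a homotopy class, Eells and Sampson \cite{ES} proposed the energies
$$
E^k(\phi)=\frac12\int_M\vert(d+d^\star)^k\phi\vert^2\ v_g,\qquad k\geq1 .
$$
The critical points of $E^1$ are the {\em harmonic maps}, whose tension field $\tau(\phi)$ vanishes. They are absolute minima of all the higher energies. The other critical points of $E^k$ are called {\em proper $k$-harmonic}, or {\em proper biharmonic} if $k=2$. A basic question is whether these new critical points can be minima, at least locally.

For a closed domain and a spherical target, the published results point to a negative answer. By a theorem of Leung \cite{Le}, nonconstant harmonic maps into $\s^n$, $n\geq3$, are already unstable for $E^1$. Jiang \cite{Ji} proved that a proper biharmonic map is unstable if its tension field is normal to its image, which covers all isometric immersions. Loubeau and Oniciuc \cite{LO} showed the instability of the biharmonic maps obtained from harmonic maps of constant energy density into $\s^{n-1}(\frac1{\sqrt2})\subset\s^n$, and found that the Hopf map leads to an index of at least $11$. Ou \cite{Ou} extended instability to all proper biharmonic maps with $\vert\tau\vert$ constant, and asked whether a stable proper biharmonic map from a compact manifold to a sphere exists.

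Stable examples have been found on domains which are not closed. Montaldo, Oniciuc and Ratto \cite{MOR} gave curves $\R\to\s^2$. Branding and Siffert \cite{BS} gave singular maps from balls of large dimension with fixed boundary data, and remarked that analogous statements should not be expected on closed manifolds.

We show that, from dimension three on, there is no topological obstruction to stability. For $\phi:M\to\s^n$, put $\K(\phi)=\{A\phi\,\vert\,A\in\mathfrak{so}(n+1)\}$. At a critical point this space lies in the kernel of the Hessian of $E^k$. We call a $k$-harmonic map {\em strictly stable} if this Hessian is nonnegative and its kernel is exactly $\K(\phi)$.

\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $m\geq3$, and let $n\geq2$, $k\geq2$. For each homotopy class of maps $M\to\s^n$, there is a nonempty $C^\infty$-open set of metrics on $M$ for which the class contains a smooth, strictly stable, proper $k$-harmonic map. This map is a local minimum of $E^k$ in the $C^k$ topology, strict up to rotations of $\s^n$.
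\end{theorem}

The case $k=2$ answers Ou's question on every such $M$ and for every such target. The metric is part of the conclusion. We do not decide whether a round sphere can serve as domain, but on $\s^3$ we come arbitrarily close to the round metric and the Hopf map (Theorem \ref{hopf}). In dimension two we obtain examples on hyperbolic surfaces (Theorem \ref{surface}).

Our maps appear when, as the metric varies, two harmonic maps merge and disappear. The model is the function $z^3/3+tz$: for $t>0$ it has no critical point, yet its squared derivative $(z^2+t)^2$ has a positive minimum. Such minima of a residual are known in dynamics as ghosts of a saddle-node bifurcation \cite{Zh}. Section 2 establishes this mechanism for $E^k$, and Section 3 applies it to the Hopf map. The main task, carried out in Sections 4 to 6, is to produce the bifurcation in an arbitrary homotopy class. There we start from the harmonic representatives of Eells and Ferreira \cite{EF} and insert a rotationally symmetric piece of the kind studied by Smith \cite{Smi}.

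All data are smooth unless otherwise stated, $M$ is connected, and spheres have radius one. We write $(\ ,\ )$ for $L^2$ products and $H^j$ for Sobolev spaces. Laplacians are nonnegative and $J^\phi=\Delta^\phi+\trace R(d\phi,\ )d\phi$ is the Jacobi operator, defined for any map. The letters $c$ and $C$ stand for positive constants.

We end this section with the variation formulas we need. Along $\phi_s=\exp_\phi(sV)$ we have $\nabla_s\tau=-J^\phi V$ at $s=0$. Each $d\phi_s(e_i)$ is a Jacobi field along a geodesic of $\s^n$, whence
\begin{equation}\label{cubic}
\begin{split}
\Gamma(V)&:=\frac{d^3}{ds^3}\Big\vert_{0}E^1(\phi_s)=-(\nabla_s\nabla_s\tau,V)\\
&=-4\int_M\sum_i\Big(\vert V\vert^2\langle d\phi(e_i),\nabla_{e_i}V\rangle-\langle V,d\phi(e_i)\rangle\langle V,\nabla_{e_i}V\rangle\Big)\ v_g .
\end{split}
\end{equation}
For $k\geq2$, write $E^k(\phi)=\frac12\Vert(d+d^\star)^{k-2}\tau\Vert^2=\frac12(L^\phi\tau,\tau)$. If $k=2$, $L^\phi$ is the identity. If $k\geq3$, it is a nonnegative elliptic operator of order $2k-4$, whose kernel consists of the parallel sections. The $L^2$ gradient of $E^k$ is
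\begin{equation}\label{gradient}
-J^\phi L^\phi\tau+G^\phi(\tau,\tau).
\end{equation}
The bilinear term $G^\phi$ comes from the variation of the connection. It vanishes if $k=2$, and otherwise involves at most $2k-4$ derivatives of $\phi$ and of its arguments. Since the energies are invariant under rotations, $\tau$ and \eqref{gradient} are orthogonal to $\K(\phi)$ for every map $\phi$.

\section{Some general properties of folds}

If $\psi$ is harmonic, differentiating twice the identity $dE^1(A\phi)=0$ shows that $\Gamma$ descends to $\ker J^\psi/\K(\psi)$.

\begin{definition}
Let $(g_t)$ be a family of metrics on a closed manifold $M$. A harmonic map $\psi:(M,g_{t_0})\to\s^n$ is a {\em fold} for this family if
$$
\ker J^\psi=\K(\psi)\oplus\R V,\qquad\Gamma(V)\neq0,\qquad\big(\partial_t\vert_{t_0}\tau_{g_t}(\psi),V\big)\neq0 .
$$
\end{definition}

\begin{theorem}\label{fold}
Let $k\geq2$, and let $\psi$ be a fold with values in a great sphere $\s^r\subset\s^n$, $r\geq2$, and of rank $r$ at some point. If $k\geq3$ and $r<n$, assume also that $\int_M\psi\ v_{g_{t_0}}\neq0$. Then there are strictly stable proper $k$-harmonic maps $\phi:(M,g_t)\to\s^n$ with $(t,\phi)$ arbitrarily $C^\infty$-close to $(t_0,\psi)$. They are $C^k$-local minima of $E^k$, strict up to rotations, and they persist under small changes of the metric.
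\end{theorem}

\begin{proof}
The reflection through $\s^r$ preserves the odd function $\Gamma$, so it acts trivially on the line $\ker J^\psi/\K(\psi)$. We may therefore take $V$ tangent to $\s^r$, and we first use $\s^r$ as target.

At a point of rank $r$, the curvature of $\psi^{-1}T\s^r$ annihilates no nonzero vector. So there is no parallel section, and $L=L^\psi$ is positive and invertible. Adding to $V$ an element of $\K(\psi)$, we arrange that $W_0=L^{-1}V$ is orthogonal to $\K(\psi)$. The maps $\phi=\exp_\psi Z$ with $Z\perp L^{-1}\K(\psi)$ form a slice for the rotations, tangent to $V$. Identify the pull-back bundles by parallel transport and consider, for the metric $g_t$, the system
\begin{equation}\label{system}
\begin{gathered}
\tau(\phi)=\eps W+A\phi,\qquad J^\phi L^\phi W-\eps G^\phi(W,W)=B\phi,\\
W\perp\K(\phi),\qquad(W,V)=(W_0,V).
\end{gathered}
\end{equation}
The unknowns are $Z\in C^{2k,1/2}$, $W\in C^{2k-2,1/2}$, $t$, and $A,B\in\mathfrak{so}(r+1)$. For $\eps=0$ this is a version of the Moore--Spence system for turning points \cite{MS}, and it has the solution $Z=0$, $W=W_0$, $t=t_0$, $A=B=0$.

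The linearisation at this solution is triangular in $(Z,W)$, up to finite rank, with elliptic diagonal entries $-J^\psi$ and $J^\psi L$. Counting the parameters and constraints shows that its index is zero. Let $(\dot Z,\dot W,\dot t,\dot A,\dot B)$ be in its kernel. Pairing the first equation with $\K(\psi)$ and $V$ gives $\dot A=0$ and $\dot t=0$, so $\dot Z=zV$. Pairing the second with $V$ gives $z\Gamma(V)=0$, by \eqref{cubic}, so $z=0$. Then $\dot B=0$ and $L\dot W\in\ker J^\psi$. The constraints say that $\dot W\perp\ker J^\psi$, so $(L\dot W,\dot W)=0$ and $\dot W=0$.

Thus \eqref{system} has a smooth curve of solutions $(\phi_\eps,W_\eps,t_\eps,A_\eps,B_\eps)$. By elliptic regularity they are smooth and depend smoothly on $\eps$ in every $C^j$. Since $\tau$ and $W_\eps$ are orthogonal to $\K(\phi_\eps)$, we have $A_\eps=0$. The gradient \eqref{gradient} then equals $-\eps B_\eps\phi_\eps$ and is orthogonal to $\K(\phi_\eps)$, so it vanishes. For $\eps\neq0$, the map $\phi_\eps$ is proper $k$-harmonic, into $\s^r$ and hence, by the reflection symmetry, into $\s^n$.

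Now take $\s^n$ as target. The Hessian of $E^k$ at $\phi_\eps$ is
\begin{equation}\label{hessian}
\mathcal H_\eps(Y)=(LJY,JY)+(L\tau,\nabla_s\nabla_s\tau)-2(L'\tau,JY)+\tfrac12(L''\tau,\tau),
\end{equation}
where all objects are taken at $\phi_\eps$, and primes are covariant derivatives along $\exp(sY)$. This is a smooth family of bounded forms on $H^k$.

We claim that $\ker\mathcal H_0=\ker J^\psi$. This is clear if $k=2$ or $r=n$. Otherwise, for $Y\in\ker\mathcal H_0$, the field $J^\psi Y$ is parallel, hence equal to a constant vector $v$ normal to $\R^{r+1}$. It is orthogonal to the fields $\psi^av\in\K(\psi)$, $1\leq a\leq r+1$, and $\int\psi\neq0$ forces $v=0$.

So $\mathcal H_0$ is coercive on a closed complement $\mathcal Y$ of $\ker J^\psi$. As $\tau=\eps W_\eps$ and $J^{\phi_\eps}V=O(\eps)$, formulas \eqref{cubic} and \eqref{hessian} give $\mathcal H_\eps(V)=-\eps\Gamma(V)+O(\eps^2)$. For $Y\in\mathcal Y$ and $y\in\R$, we obtain
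$$
\mathcal H_\eps(yV+Y)\geq\big(-\eps\Gamma(V)-C\eps^2\big)y^2-C\vert\eps y\vert\,\Vert Y\Vert_{H^k}+c\Vert Y\Vert^2_{H^k}.
$$
For small $\eps$ with $\eps\Gamma(V)<0$, the form $\mathcal H_\eps$ is therefore coercive on $\R V\oplus\mathcal Y$. This space is a complement of $\K(\phi_\eps)$, so $\phi_\eps$ is strictly stable.

The integrand of $E^k$ is a smooth function of the $k$-jet of the map. The remainder in its second order Taylor expansion is thus $O(\Vert Y\Vert_{C^k}\Vert Y\Vert^2_{H^k})$, and $\phi_\eps$ is a strict local minimum on a slice. Finally, the Hessian is given by an elliptic operator which is invertible on the slice. The implicit function theorem continues $\phi_\eps$, as a map into $\s^r$, to all nearby metrics. Coercivity and $\tau\neq0$ are preserved.
\end{proof}

Similarly, we say that a family of functions $F_t(z)$ of finitely many variables has a {\em fold} at a critical point if the kernel of the Hessian is a line $\R v$, with $\partial_v^3F\neq0$ and $\partial_t\partial_vF\neq0$. A fold is a regular solution $(z,t)$ of $dF=0$, $\det\nabla^2F=0$, so it survives small smooth perturbations of the family.

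Let $\psi_z:(M,g)\to\s^2$ be a family of harmonic maps, of rank two somewhere, such that the fields $\partial\psi_z/\partial z^i$ at $z=0$ form a basis of $\ker J^{\psi_0}/\K(\psi_0)$. Let $g_{\eta,t}$ be metrics with $g_{0,t}=g$. For small $z$ and $\eta$, the function $Y\mapsto E^1_{g_{\eta,t}}(\exp_{\psi_z}Y)$ has a unique small critical point on $(\ker J^{\psi_z})^\perp$. Call its value $f(z,\eta,t)$.

\begin{lemma}\label{reduction}
Assume that $f=E^1_g(\psi_0)+\eta^iF_t(z)+O(\eta^{i+1})$ for some $i\geq1$, and that $F$ has a fold at $z=0$, $t=0$. Then, for small $\eta\neq0$, the family $t\mapsto g_{\eta,t}$ has a fold. This fold tends to $\psi_0$, and its parameter to $0$, as $\eta\to0$.
\end{lemma}

\begin{proof}
The function $\eta^{-i}(f-E^1_g(\psi_0))$ is smooth up to $\eta=0$, so it has a fold for small $\eta$. The maps $\exp_{\psi_z}Y$ form a slice for the rotations. Eliminating the nondegenerate variable $Y$ preserves critical points, the kernel of the Hessian, and the two derivatives along this kernel which define a fold.
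\end{proof}

\section{Stable maps near the Hopf map}

For $p$ in the unit ball of $\R^3$, let $T_p$ be the standard M\"obius transformation of $\s^2$ with Jacobian
$$
\Pi(p,x)=\frac{(1-\vert p\vert^2)^2}{\vert x-p\vert^4}=1+\sum_{j\geq1}a_j(\vert p\vert^2)\,\vert p\vert^jP_j\big(\langle x,p/\vert p\vert\rangle\big).
$$
Here $P_j$ is the Legendre polynomial. The terms of order $j$ in $p$ are polynomials of degree $j$ in $x$. Their top coefficients are those of the Gegenbauer expansion of $\vert x-p\vert^{-4}$, so $a_j(0)>0$.

View $\s^3$ as the unit quaternions, with round metric $g$, and $\s^2$ as the imaginary ones, with basis $e_1,e_2,e_3$. For $\xi\in\s^2$, $\psi_\xi(q)=\bar q\xi q$ is a Hopf map. The maps $T_p\circ\psi_\xi$ are harmonic and
$$
\vert d(T_p\circ\psi_\xi)\vert^2=8\,\Pi(p,\psi_\xi).
$$
The Hopf map has nullity $8$ \cite{Ur}. By \cite[Section 4.1]{LO}, its Jacobi fields are generated by the Killing fields of $\s^3$ and the conformal fields of $\s^2$. Hence this family satisfies the hypothesis preceding Lemma \ref{reduction}, with $z=(\xi_1,\xi_2,p)$ and $\xi$ near $e_3$.

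Put $R_a=\langle\psi_{e_a},e_a\rangle$ and
$$
h_t=R_1+R_2+P_3(R_3)+tR_3,\qquad g_{\eta,t}=(1+\eta h_t)^2g .
$$
The energy for $g_{\eta,t}$ is $\frac12\int(1+\eta h_t)\vert d\phi\vert^2v_g$. So $i=1$ and $F_t=4\int h_t\,\Pi(p,\psi_\xi)\,v_g$. By Schur orthogonality on $SO(3)$, the mean value of $P_j(\langle\psi_\xi,v\rangle)P_{j'}(\langle\psi_{\xi'},v'\rangle)$, for unit vectors $v,v'$, is $\delta_{jj'}P_j(\langle\xi,\xi'\rangle)P_j(\langle v,v'\rangle)/(2j+1)$. Therefore
$$
\frac{F_t}{4\vol(\s^3)}=\frac{a_1}{3}(\xi_1p_1+\xi_2p_2+t\xi_3p_3)+\frac{a_3}{7}P_3(\xi_3)\,\vert p\vert^3P_3(p_3/\vert p\vert).
$$
At $\xi=e_3$, $p=0$, $t=0$, the kernel of the Hessian is the $p_3$-axis. On this axis the right-hand side is $\frac{a_1}3tp_3+\frac{a_3}7p_3^3$, so we have a fold. Lemma \ref{reduction} and Theorem \ref{fold} yield:

\begin{theorem}\label{hopf}
Let $k\geq2$. There exist arbitrarily small $\eta$ and $t$ for which $(\s^3,(1+\eta h_t)^2g)$ admits a proper $k$-harmonic map to $\s^2$ of index $0$ and nullity $3$, arbitrarily $C^\infty$-close to the Hopf map.
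\end{theorem}

\subsection{Hyperbolic surfaces}

Take a quadrature rule on $\s^2$ with positive weights $w_i$ which is exact in degree $6$. Four Gauss latitudes and seven equally spaced longitudes give one with $28$ nodes $x_i$. Put $u_t(x)=2+x^1x^2+P_3(x^3)+tx^3$, which is positive for small $t$. The function
$$
F^0_t(p)=\sum_iw_iu_t(x_i)\,\Pi(p,x_i)
$$
has the same $3$-jet at $p=0$ as $\int u_t\Pi(p,\cdot)$. Up to an additive constant and positive coefficients, this jet is $p_1p_2+\vert p\vert^3P_3(p_3/\vert p\vert)+t\,a_1(\vert p\vert^2)p_3$. So $F^0$ has a fold at the origin.

Let $\gamma\geq30$. Choose distinct points $z_1,\dots,z_{\gamma-2}\in\mathbb C$, the first $28$ being the stereographic images of the $x_i$, and a sextic $f_0$ with simple roots away from them. For small $\zeta>0$, the curve
$$
S:\quad y^2=f_0(z)\prod_i\big((z-z_i)^2-\zeta^2\big)
$$
has genus $\gamma$, and $\psi_p=T_p\circ z$ is holomorphic of degree two. Its Jacobi form is a multiple of $\Vert\bar\partial Y\Vert^2$. The holomorphic sections of $\psi_p^{-1}T\s^2$ form a space of complex dimension three, coming from the M\"obius group, so Lemma \ref{reduction} is applicable. By Serre duality, the cokernel of $\bar\partial$ is dual to the space of differentials $P(z)\,dz^2/y$ with $\deg P\leq\gamma-3$.

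Let $g_{\eta,t}$ be the hyperbolic metric of the conformal structure with Beltrami coefficient $\eta\mu_t$. The energy of $\exp_{\psi_p}(\eta Y)$ is $8\pi+c\eta^2\Vert\bar\partial Y-\mu_t\partial\psi_p\Vert^2+O(\eta^3)$. Minimising in $Y$, we get $i=2$ and
$$
F_t(p)=c\,\sup_{P\neq0}\frac{\vert v_t(P)\vert^2}{\int_S\vert P\vert^2\rho_p^{-1}\vert dz/y\vert^2},\qquad v_t(P)=\int_S\mu_t\,P\,\frac{dz^2}{y}.
$$
Here $\rho_p\vert dz\vert^2$ is the pull-back of the round metric by $T_p$, so that $\rho_p=\Pi(p,\cdot)\rho_0$.

Beltrami coefficients separate quadratic differentials, so we may prescribe $v_t(P)=\sum v_i(t)P(z_i)$ with arbitrary smooth functions $v_i$. As $\zeta\to0$, the denominator divided by $\log(1/\zeta)$ converges, smoothly in $p$, to $\sum m_i\vert P(z_i)\vert^2\rho_p(z_i)^{-1}$ with constants $m_i>0$. The values $P(z_i)$ are coordinates on the space of polynomials, so
$$
\log(1/\zeta)\,F_t(p)\longrightarrow c\sum_i\vert v_i(t)\vert^2\rho_p(z_i)/m_i
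$$
smoothly in $(p,t)$. For suitable $v_i$, with $v_i=0$ for $i>28$, this limit is $F^0_t$. Hence $F$ has a fold when $\zeta$ is small, and we conclude as before:

\begin{theorem}\label{surface}
Let $k\geq2$. Every closed orientable surface of genus at least $30$ has hyperbolic metrics which admit a strictly stable proper $k$-harmonic map of degree two to $\s^2$.
\end{theorem}

\section{A normal form for harmonic maps}

From now on $m\geq3$. The energy $E^1$ depends on $g$ only through the {\em conductivity} $\sigma=g^{-1}v_g$. Because $m\neq2$, every positive definite symmetric contravariant tensor density is the conductivity of a unique metric.

Set $r=\min(m,n)$ and $\ell=r-1$. If $n>m$, all maps $M\to\s^n$ are homotopic. So in every case the given class is represented by a map into $\s^r\subset\s^n$.

\begin{lemma}\label{start}
Every homotopy class of maps $M\to\s^r$ contains a map which is harmonic for some metric and has rank $r$ at some point.
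\end{lemma}

\begin{proof}
We use the result of \cite{EF}. For $p>m$, the $W^{1,p}$ minimisers of $\int(1+\vert d\phi\vert^2)^{p/2}v_g$ in a homotopy class are smooth, and they are harmonic for the conductivity $(1+\vert d\phi\vert^2)^{p/2-1}g^{-1}v_g$. The regularity statement is local, so it also applies to minimisers among uniformly close maps. If the class is nontrivial, a minimiser is onto and Sard's theorem ends the proof.

For the trivial class, embed the closed unit $r$-disc $D$ in $M$ and extend its identity map to a map $M\to\R^r$. Compose with a degree one map $\R^r\to\s^r$ which is constant outside the ball of radius $\frac12$. The result $\phi_0$ is null-homotopic and constant on a neighbourhood $U'$ of $\partial D$. Fix $x_0\in\partial D$ and a connected smooth neighbourhood $U\Subset U'$ of $\partial D$. Replace $g$ by $f^2g$, where $0<f\leq1$, $f=\lambda$ on $U$ and $f=1$ outside $U'$.

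Minimise among null-homotopic maps such that $\operatorname{diam}\phi(\partial D)\leq1$ and $\phi\vert_D$ has degree one over $-\phi(x_0)$. These conditions are closed under uniform convergence, so a minimiser exists. Comparison with $\phi_0$ gives $\lambda^{m-p}\int_U\vert d\phi\vert_g^p\,v_g\leq C$. For small $\lambda$, Morrey's inequality then gives $\operatorname{diam}\phi(\partial D)<1$. The constraint is not active, so $\phi$ is smooth and harmonic as above. Its image contains an open set, so it has rank $r$ somewhere.
\end{proof}

\begin{lemma}\label{flatten}
Let $S$ be a divergence-free field of positive definite symmetric matrices on a ball $B\subset\R^r$ centred at $0$. There is another such field $S'$, equal to $S$ outside a compact subset of $B$ and to a constant multiple of the identity near $0$.
\end{lemma}

\begin{proof}
Let $T(x)=\int_0^1u^{r-2}(1-u)\big(S(ux)-S(0)\big)\,du$ and
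$$
\Phi^{acbd}=x^cx^dT^{ab}-x^ax^dT^{cb}-x^cx^bT^{ad}+x^ax^bT^{cd}.
$$
As $T$ is divergence-free,
$$
\partial_c\partial_d\Phi^{acbd}=(x\cdot\partial+r)(x\cdot\partial+r-1)T^{ab}=S^{ab}-S^{ab}(0).
$$
Let $\chi_\rho$ be a standard cut-off function at scale $\rho$. The symmetries of $\Phi$ make $\partial_c\partial_d(\chi_\rho\Phi^{acbd})$ symmetric and divergence-free. It is $O(\rho)$, since $\Phi=O(\vert x\vert^3)$. Subtracting it from $S$, we may assume that $S$ is constant near $0$.

Choose $c$ with $S(0)-cI>0$, and linear coordinates $y$ in which $S(0)-cI$ becomes the identity. Replace this summand by
$$
a(\vert y\vert)I+\frac{\vert y\vert a'(\vert y\vert)}{r-1}\Big(I-\frac{y\otimes y}{\vert y\vert^2}\Big),
$$
where $a$ is nondecreasing, vanishes near $0$, and equals $1$ outside a small interval. This field is divergence-free and nonnegative, and it vanishes near $0$.
\end{proof}

Let $\psi$ be given by Lemma \ref{start}. After a rotation, the north pole is a regular value in its image. Let $F$ be a component of the fibre; it is a point if $m=r$. In the gnomonic coordinates $x^a=\psi^a/\psi^{r+1}$, a neighbourhood of $F$ is a product $B\times F$ on which $\psi$ is the projection. If $\dim F>0$, fix a metric $g_F$ whose first positive eigenvalue exceeds $\ell+3$.

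\begin{proposition}\label{normal}
The conductivity can be changed in a compact subset of $B\times F$, keeping $\psi$ harmonic, so that near $\{0\}\times F$
\begin{equation}\label{model}
\sigma=(1+\vert x\vert^2)\Big(c\sum_a\partial_a\otimes\partial_a+c'g_F^{-1}\Big)\,dx\,v_F
\end{equation}
with constants $c,c'>0$.
\end{proposition}

\begin{proof}
We have $(\psi^{r+1})^2dx^a=\psi^{r+1}d\psi^a-\psi^ad\psi^{r+1}$. So $\psi$ is harmonic if and only if the functions $x^a$ are harmonic for $\hat\sigma=(1+\vert x\vert^2)^{-1}\sigma$. Write $h^{ab}$, $\xi^b$, $v$ for the horizontal, mixed and vertical blocks of $\hat\sigma$, relative to $dx\,v_F$. The condition is
$$
\partial_ah^{ab}+\Div_F\xi^b=0 .
$$
The average $S$ of $h$ over $F$ is thus divergence-free. Take $S'$ from Lemma \ref{flatten}, and a cut-off function $\chi(x)$ equal to $1$ near $0$ and near the support of $S'-S$. Put $\tilde h=\chi S'+(1-\chi)h$. This is positive and has average $S'$. We can therefore solve
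$$
\partial_a\tilde h^{ab}+\Div_F\big((1-\chi)\xi^b+\grad_Ff^b\big)=0
$$
for functions $f^b$ of mean zero on each fibre. They vanish near $x=0$ and outside the support of $\chi$. Use the field in brackets as the new mixed block. As vertical block take $(1-\chi)v+c'\chi_1g_F^{-1}$, where $\chi_1$ is a cut-off function equal to $1$ on the support of $\chi$. For large $c'$ the new tensor is positive definite.
\end{proof}

Let $\Sigma=\s^\ell\times F$, with the product metric. We call a pair $(\psi,\sigma)$ on a cylinder over $\Sigma$ {\em rotational} if
$$
\psi=(\sin\alpha(s)\,\omega,\cos\alpha(s)),\qquad\sigma=\big(\partial_s\otimes\partial_s+q(s)g_{\s^\ell}^{-1}+\tilde q(s)g_F^{-1}\big)\,ds\,v_\Sigma,
$$
where $\omega\in\s^\ell$ and $q,\tilde q>0$. It is harmonic if and only if
\begin{equation}\label{ode}
\alpha''=\ell q\sin\alpha\cos\alpha ,
\end{equation}
whatever $\tilde q$ may be. Away from $x=0$, the model \eqref{model} is rotational, with $\vert x\vert=\tan\alpha$ and $s$ increasing with $\vert x\vert$. We use it to build two harmonic maps on manifolds with boundary $\Sigma$.

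{\em The cap.} For $b_1<\pi/2$, let $M^-(b_1)=\{\vert x\vert\leq\tan b_1\}\times F$, with the conductivity \eqref{model}. Once an approximate value of $b_1$ is chosen, we alter $\tilde q$ so that $\tilde q=q$ near the boundary. The positive function $\cos\alpha$ satisfies $\Delta\cos\alpha=\vert d\psi\vert^2\cos\alpha$. By Kato's inequality, the Jacobi form is then positive on fields vanishing on the boundary.

{\em The exterior.} Remove from $M$ a tube $\{\vert x\vert<\rho\}\times F$ near whose closure \eqref{model} holds, and continue the profile $\alpha$ differently towards decreasing $s$. Keeping it strictly convex, let it fall to a positive minimum and rise again to $\pi/2$, where $\alpha''$ has a simple zero. Then let it rise, strictly concave and with $\alpha'\neq0$, up to $4\pi/5$. Equation \eqref{ode} defines a smooth positive $q$, and we take $\tilde q=q$ where $\alpha\geq\pi/2$. For $\pi/2<b_2<3\pi/4$, stop at $\alpha=b_2$ and call the resulting manifold $M^+(b_2)$.

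These manifolds increase with $b_2$. By unique continuation, each Dirichlet eigenvalue of the Jacobi operator is strictly decreasing in $b_2$, as in \cite{Sm}. Hence, for all but countably many $b_2$, no nonzero Jacobi field on $M^+(b_2)$ vanishes on the boundary. Here and below the target is $\s^n$.

\section{The nullity of a model form}

We shall join the cap to the exterior by a short cylinder, in which $q$ concentrates at both ends. This section computes the Jacobi form of the limit.

Along a rotational map, write $V=Pe+X+Z$, where $e=(\cos\alpha\,\omega,-\sin\alpha)$, $X$ is tangent to $\s^\ell$, and $Z\in\R^{n-r}$. Put $U=X+Z$. Let $d$ and $D$ be the derivatives along $\s^\ell$, and $\Vert\ \Vert$ the norm of $L^2(\Sigma)$. For an orthonormal frame $(\omega_i)$ of $\s^\ell$,
$$
\nabla_iV=(d_iP-\cos\alpha\,X_i)e+(D_iX+P\cos\alpha\,\omega_i)+d_iZ .
$$
When $\tilde q=q$, the Jacobi form is consequently
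\begin{equation}\label{jacobi}
\int\big(\Vert V'\Vert^2-\alpha'^2\Vert U\Vert^2+q\,T_\alpha(V)\big)\,ds,
\end{equation}
where
\begin{align*}
T_\alpha(V)&=R_\alpha(V)+\ell\cos2\alpha\,\Vert P\Vert^2+\ell\cos^2\alpha\,\Vert U\Vert^2,\\
R_\alpha(V)&=\Vert dP\Vert^2-4\cos\alpha\,(dP,X)+\Vert DX\Vert^2-(\ell-1)\Vert X\Vert^2\\
&\quad+\Vert dZ\Vert^2-\ell\Vert Z\Vert^2+\Vert d_FV\Vert^2 .
\end{align*}
Let $\mathcal C$ be the sum of the Hodge Laplacian of $\s^\ell$ and the Laplacian of $F$, acting on $(P,X,Z)$. All these forms split along its eigenspaces.

Fix $0<b_1<\pi/4$ and $\pi/2<b_2<3\pi/4$. Set $\theta=b_2-b_1$, $s_i=\sin b_i$, $c_i=\cos b_i$, and define $\kappa_1,\kappa_2>0$ by
\begin{equation}\label{balance}
\ell\kappa_1s_1c_1=\theta=-\ell\kappa_2s_2c_2 .
\end{equation}
Then $\alpha=b_1+\theta u$, $u\in[0,1]$, solves \eqref{ode} when $q$ consists of masses $\kappa_1,\kappa_2$ at the ends and the slope is zero beyond them. For boundary values $f=(V_1,V_2)$, the minimum of \eqref{jacobi} is
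$$
N(f)=\sum_i\kappa_iT_{b_i}(V_i)+\Vert P_2-P_1\Vert^2+\theta\cot\theta\big(\Vert U_1\Vert^2+\Vert U_2\Vert^2\big)-\frac{2\theta}{\sin\theta}(U_1,U_2).
$$
By \eqref{balance}, this can be rewritten as
\begin{equation}\label{N}
N(f)=\sum_i\kappa_iR_{b_i}(V_i)+G(P_1,P_2)+\beta\Big\Vert\frac{U_1}{s_1}-\frac{U_2}{s_2}\Big\Vert^2,\qquad\beta=\frac{\theta s_1s_2}{\sin\theta},
\end{equation}
where $G$ is the form with matrix
$$
\begin{pmatrix}1+2\theta\cot2b_1&-1\\-1&1-2\theta\cot2b_2\end{pmatrix}.
$$
With $\varphi(x)=\tan x-x$, its determinant is
$$
2\theta\cot2b_1\cot2b_2\,\big(\varphi(2b_2)-\varphi(2b_1)\big).
$$

For each $b_1$, this determinant vanishes for a single $b_2=\bar b(b_1)$, and $\bar b$ is strictly increasing. As $b_1\to0$, $\bar b$ tends to the root $b_0$ of $\tan2b_0=2b_0$. Since $\varphi(4\pi/3)<0$, we have $4\pi/3<2b_0<3\pi/2$, that is
\begin{equation}\label{notinteger}
1<4\cos^2b_0<2 .
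\end{equation}
When $b_2=\bar b(b_1)$, the form $G$ is nonnegative, and its kernel is given by $P_2=\mu P_1$, with $\mu=1+2\theta\cot2b_1>1$.

The boundary values of the rotation fields span a space $\K_0$, generated by
$$
X_i=s_iX_0;\qquad P_i=Y,\ X_i=c_i\grad Y;\qquad Z_i=s_iYv;\qquad Z_i=c_iv .
$$
Here $X_0$ is a Killing field of $\s^\ell$, $Y$ is a linear function on $\s^\ell$, and $v\in\R^{n-r}$. Substitution in \eqref{N}, with \eqref{balance}, shows that $\K_0\subset\ker N$ for all $b_1,b_2$.

\begin{proposition}\label{nullity}
Let $b_1^*$ be small enough and $b_2=\bar b(b_1^*)$. For $b_1=b_1^*$, we have $\ker N=\K_0\oplus\R f^*$, where $f^*$ is given by $P_1=1$, $P_2=\mu$, $U_i=0$. The eigenvalue of $f^*$ changes sign when $b_1$ crosses $b_1^*$ with $b_2$ fixed.
\end{proposition}

\begin{proof}
The last two terms of \eqref{N} are nonnegative, and $R_\alpha(V)\geq\Vert d_FV\Vert^2-(\ell+3)\Vert V\Vert^2$. By the choice of $g_F$, $N$ is positive on fields of mean zero along $F$. We may thus assume that $f$ is constant along $F$. We split it into spherical harmonics $Y$ of degree $j$, with eigenvalue $\lambda_j=j(j+\ell-1)$, and treat each type in turn.

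$i)$ {\em The $Z$ component.} For $j\geq2$, $N$ is positive. For $j=1$, only the $\beta$ term remains, and its kernel lies in $\K_0$. For $j=0$, each direction $v$ gives a $2\times2$ matrix with nonzero off-diagonal entry. Its kernel is just the line $Z_i=c_iv$.

$ii)$ {\em Divergence-free $X$.} Here $R_\alpha(X)=\frac12\Vert\mathcal L_Xg_{\s^\ell}\Vert^2$. So $N$ is nonnegative and vanishes only on $\K_0$.

$iii)$ {\em Constant $P$.} Here $N=G$. This gives $f^*$, and the change of sign is read from the determinant.

$iv)$ {\em $P_i=p_iY$ and $X_i=x_i\grad Y$, with $j\geq1$.} Normalising $\Vert Y\Vert=1$, Bochner's formula gives
$$
R_{b_i}(V_i)=\lambda_j\big(p_i^2-4c_ip_ix_i+(\lambda_j-2\ell+2)x_i^2\big).
$$
If $j\geq2$, then $\lambda_j-2\ell+2\geq4>4c_i^2$, and $N$ is positive. If $j=1$, we must show that the kernel of a $4\times4$ matrix is only a line. It suffices that the form be nondegenerate on the hyperplane $p_1=0$. In the variables $(x_1,p_2,x_2)$, its matrix there is
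$$
\begin{pmatrix}
\ell\kappa_1(2-\ell)+\ell\beta/s_1^2&0&-\ell\theta/\sin\theta\\
0&\ell\kappa_2+1/\mu&-2\ell\kappa_2c_2\\
-\ell\theta/\sin\theta&-2\ell\kappa_2c_2&\ell\kappa_2(2-\ell)+\ell\beta/s_2^2
\end{pmatrix}.
$$
As $b_1^*\to0$, we have $\theta\to b_0$, $\beta\to0$ and $\mu\to\infty$, while $\kappa_2$ has a positive limit $\kappa$. The first entry, multiplied by $s_1$, tends to $(2-\ell)b_0+\ell b_0=2b_0$. So the determinant, multiplied by $s_1$, tends to
$$
2b_0(\ell\kappa)^2\,(2-\ell-4\cos^2b_0).
$$
By \eqref{notinteger}, $4\cos^2b_0$ is not an integer, and this limit is not zero.
\end{proof}

\section{On the existence of folds in every homotopy class}

Choose $b_1^*$ and $b_2=\bar b(b_1^*)$ such that Proposition \ref{nullity} holds, $M^+(b_2)$ has no Dirichlet Jacobi field, and
\begin{equation}\label{mean}
\kappa_1^{\nu}c_1+\kappa_2^{\nu}c_2>0,\qquad\nu=\frac{m-1}{m-2}.
\end{equation}
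This is possible because $\bar b$ is injective and $\kappa_1\to\infty$ as $b_1^*\to0$. From now on $b_2$ is fixed, and $b_1$ varies in a small compact interval $I$ around $b_1^*$. All estimates are uniform on $I$.

\subsection{The harmonic maps}

Insert a cylinder $[0,\delta]\times\Sigma$ between $M^-(b_1)$ and $M^+(b_2)$, and put $u=s/\delta$. Let $\alpha_\pm$ and $q_\pm$ be the profiles and coefficients of the two pieces, continued a little past their boundaries. Using a fixed cut-off function of $u$, join $q_-$ to $q_+$ by a positive function $q_0(u)$, bounded independently of $\delta$.

Fix $\chi\geq0$ with compact support in $(0,1)$ and integral $1$. On the cylinder take $q=\tilde q=\delta^{-2}Q(u)$, where
$$
Q(u)=\delta^2q_0(u)+\frac{K_1}{\delta}\chi\Big(\frac u\delta\Big)+\frac{K_2}{\delta}\chi\Big(\frac{1-u}{\delta}\Big).
$$
For $K_1,K_2>0$ the resulting conductivity $\sigma_\delta$ is smooth. Let $A(u)$ solve
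$$
A''=\ell Q\sin A\cos A,\qquad A(0)=b_1,\qquad A'(0)=\delta\alpha_-' .
$$
We want $A(1)=b_2$ and $A'(1)=\delta\alpha_+'$, where the slopes $\alpha'_\pm$ are taken on the boundaries.

Write the equation in integral form. As $\delta\to0$, the pair $(A(1),A'(1))$ converges, with its derivatives in $(K_1,K_2)$, to
$$
\big(b,\ \ell K_1s_1c_1+\ell K_2\sin b\cos b\big),\qquad b=b_1+\ell K_1s_1c_1 .
$$
By \eqref{balance}, this limit takes the value $(b_2,0)$ at $(\kappa_1,\kappa_2)$, with invertible differential. For small $\delta$ we thus find suitable $K_i\to\kappa_i$, depending smoothly on $b_1$. Moreover $A\to b_1+\theta u$ in $H^1$, and $\vert A'\vert\leq\theta+o(1)$, where $\theta<3\pi/4$.

By uniqueness for \eqref{ode}, the three profiles fit together smoothly. We obtain a map $\psi_\delta:M\to\s^r$ which is harmonic for $\sigma_\delta$. It coincides with $\psi$ outside a tube, inside which both maps avoid the south pole. So it is homotopic to $\psi$. It has rank $r$ on the cap.

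\subsection{The Jacobi fields}

By \eqref{jacobi}, the Jacobi form of the cylinder is $\delta^{-1}H_\delta$, where
$$
H_\delta(V)=\int_0^1\big(\Vert V'\Vert^2-A'^2\Vert U\Vert^2+Q\,T_A(V)\big)\,du .
$$

\begin{lemma}\label{estimates}
For small $\delta$, $H_\delta$ has a unique minimiser $V_f$ with given boundary values $f$. Put $N_\delta(f)=H_\delta(V_f)$. Then:
\begin{enumerate}
\item[(a)] $\Vert V_f\Vert_{H^1([0,1];H^j(\Sigma))}\leq C_j\Vert f\Vert_{H^{j+1}}$, uniformly in $\delta$.
\item[(b)] On each eigenspace of $\mathcal C$, $N_\delta\to N$, and $V_f$ converges in $H^1$ to the solution of $P''=0$, $U''+\theta^2U=0$.
\item[(c)] For each $L$ there are $\lambda_L,\delta_L>0$ such that, if $\delta<\delta_L$, then $N_\delta(f)\geq L\Vert f\Vert^2$ on all eigenspaces of $\mathcal C$ with eigenvalue above $\lambda_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ take values in the $\lambda$-eigenspace and have boundary values $f$. Then
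$$
(\lambda/2-C)\Vert V\Vert^2\leq T_A(V)\leq C(1+\lambda)\Vert V\Vert^2 .
$$
Since $\sup\vert A'\vert$ stays away from $\pi$, Wirtinger's inequality gives
$$
\int\big(\Vert V'\Vert^2-A'^2\Vert U\Vert^2\big)\geq c\int\Vert V'\Vert^2-C\Vert f\Vert^2 .
$$
Up to $O(\delta^2)$, the mass of $Q$ lies within distance $\delta$ of the ends, so
$$
c\Vert f\Vert^2-C\delta\int\Vert V'\Vert^2\leq\int Q\Vert V\Vert^2\leq C\Vert f\Vert^2+C\delta\int\Vert V'\Vert^2 .
$$
It follows that $H_\delta(V)\geq c\int\Vert V'\Vert^2-C\Vert f\Vert^2$, which gives existence and uniqueness. The affine extension of $f$ has $H_\delta\leq C(1+\lambda)\Vert f\Vert^2$, and (a) follows.

On a fixed eigenspace, the forms $H_\delta$ converge in norm on $H^1([0,1])$ to the form which defines $N$. This is (b). Finally, if $\lambda/2-C\geq L'>0$, then
$$
H_\delta(V)\geq(c-CL'\delta)\int\Vert V'\Vert^2+(cL'-C)\Vert f\Vert^2,
$$
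which proves (c).
\end{proof}

Let $\Lambda$ be the Dirichlet-to-Neumann operator of the Jacobi equation on $M^-(b_1)\sqcup M^+(b_2)$. It is well defined by Section 4 and does not depend on $\delta$. It is a self-adjoint elliptic pseudodifferential operator of order one, bounded below (cf. \cite[Chapter 7]{Ta}). Taking boundary values identifies $\ker J^{\psi_\delta}$ with the kernel of
$$
B_\delta=N_\delta+\delta\Lambda ,
$$
and $\K(\psi_\delta)$ with $\K_0$.

\begin{proposition}\label{kernel}
For small $\delta$, we can choose $b_1=b_1(\delta)\to b_1^*$ such that $\ker J^{\psi_\delta}=\K(\psi_\delta)\oplus\R V_\delta$, where $V_\delta$ has the following properties. It is bounded in $C^1$ on $M^\pm$. On the cylinder, it converges in $H^1([0,1];C^1(\Sigma))$ to $P(u)e$, where $P(u)=1+(\mu-1)u$.
\end{proposition}

\begin{proof}
We have $B_\delta\geq N_\delta-C\delta$, and $B_\delta\to N$ on finite sums of eigenspaces of $\mathcal C$. By Lemma \ref{estimates} (b), (c) and the min-max principle, the $j$-th eigenvalue of $B_\delta$ tends to that of $N$, for each $j$, uniformly on $I$.

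Shrink $I$. By Proposition \ref{nullity}, a fixed neighbourhood of $0$ then contains exactly $\dim\K_0+1$ eigenvalues of $B_\delta$, and $\dim\K_0$ of them vanish. The remaining one equals their sum, so it is continuous in $b_1$. It converges uniformly to the eigenvalue of $N$ which changes sign at $b_1^*$. Hence it vanishes at some $b_1(\delta)\to b_1^*$.

Take $f_\delta\in\ker B_\delta$ orthogonal to $\K_0$, with $\Vert f_\delta\Vert=\Vert f^*\Vert$. Fix $j$ and put $\mathcal D=(1+\mathcal C)^{j/2}$. This operator commutes with $N_\delta$. Its principal symbol is scalar, so $[\mathcal D,\Lambda]$ has order at most $j$. By Lemma \ref{estimates} (b), (c),
$$
0=(B_\delta f_\delta,\mathcal D^2f_\delta)\geq N_\delta(\mathcal Df_\delta)-C\delta\Vert\mathcal Df_\delta\Vert^2\geq(1-C\delta)\Vert\mathcal Df_\delta\Vert^2-C\Vert f_\delta\Vert^2 .
$$
So $f_\delta$ is bounded in $H^j$ as $\delta\to0$. Its limit points in $H^{j-1}$ belong to $\ker N$ and are orthogonal to $\K_0$. Since $f^*\perp\K_0$, we get $f_\delta\to f^*$ after a choice of signs. Take $j$ large. The claims follow from elliptic estimates on $M^\pm$, and from Lemma \ref{estimates} (a), (b) on the cylinder.
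\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to check the other hypotheses of Theorem \ref{fold} for $\psi_\delta$, with $\delta$ small.

In $\Gamma(V_\delta)$, the pieces $M^\pm$ contribute $O(1)$. On the cylinder, Proposition \ref{kernel} allows us to pass to the limit in \eqref{cubic}, multiplied by $\delta$. For the field $Pe$, the terms in the direction $\partial_u$ cancel, and those along $\Sigma$ give $-4\ell Q\sin A\cos A\,P^3$. By \eqref{balance},
$$
\delta\,\Gamma(V_\delta)\longrightarrow-4\ell\vol(\Sigma)\big(\kappa_1s_1c_1+\kappa_2s_2c_2\mu^3\big)=4\theta\vol(\Sigma)(\mu^3-1)\neq0 .
$$

Next, let $w(u)$ have support in $[\frac13,\frac23]$ and integral $1$, and let $g_t$ be the metric with conductivity $(1+tw)\sigma_\delta$. As $Q=O(\delta^2)$ on the support of $w$,
$$
\delta\,\big(\partial_t\vert_0\tau_{g_t}(\psi_\delta),V_\delta\big)=-\delta\int_Mw\,\sigma_\delta(d\psi_\delta,\nabla V_\delta)\longrightarrow-\theta\vol(\Sigma)(\mu-1)\neq0 .
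$$
So $\psi_\delta$ is a fold.

Finally, the volume element on the cylinder is $q^\nu ds\,v_\Sigma$, with $\nu>1$, while $M^\pm$ have bounded volume. Therefore
$$
\delta^{3\nu-2}\int_M\psi_\delta^{r+1}\,v_{g_0}\longrightarrow\vol(\Sigma)\,\big(\kappa_1^\nu c_1+\kappa_2^\nu c_2\big)\int_0^1\chi^\nu ,
$$
which is positive by \eqref{mean}.

Theorem \ref{fold} now applies for every $k\geq2$. The maps it provides are close to $\psi_\delta$, so they lie in the given homotopy class. \qed

\end{document}
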